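\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Escape Rates and Universal Hypothesis Testing for Continuous Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a finite alphabet, a test that knows only the null hypothesis can match the error exponent of the likelihood ratio test against every Markov alternative. This paper determines what remains of this property for continuous observations. The answer depends on the escape rate $\kappa$ of the alternative, the exponential rate at which it leaves sets of small probability. For any Markov null with a positive transition density, we construct one detector that attains, against every stationary ergodic alternative with a transition density, the Neyman-Pearson tradeoff curve cut by its tangent from the point $(0,\kappa)$. No mixing or smoothness is assumed. The cut is unavoidable. For an i.i.d.\ null, no test does better on a generic relabeling of any given alternative, and for every null, no test does better on a generic Doeblin chain. Universality thus has a first-order price, which can be the entire exponent. The same detector pays no price when the kernels are continuous in the L\'evy metric, the null density is bounded and the stationary density of the alternative is positive.
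\end{abstract}

\section{Introduction}

The Kullback-Leibler divergence (KLD) sets the speed at which two hypotheses can be told apart. For two known memoryless sources, the best tradeoff between the two error exponents is given by a KLD minimization and is attained by the likelihood ratio test \cite{Hoeffding,Blahut}. In universal hypothesis testing only the null is known. Hoeffding \cite{Hoeffding} showed that on a finite alphabet this ignorance costs nothing: a threshold test of the empirical KLD attains the optimal tradeoff against all independent and identically distributed (i.i.d.) alternatives at once. The same holds for finite-state Markov chains \cite{Natarajan,Gutman}, for which optimal sequential tests have also been found recently \cite{Fields,Sethi}.

With continuous observations the empirical KLD is infinite, and several remedies have been developed for i.i.d.\ data. Tusn\'ady \cite{Tusnady} recovered the optimal exponent by quantizing on slowly refined partitions. Zeitouni and Gutman \cite{ZG} smoothed the decision regions and obtained a $\delta$-optimal test. Yang and Chen \cite{YC} enlarged the null to a L\'evy ball, which makes the KLD continuous. Zhu {\em et al.} \cite{Zhu} attained the Stein exponent with kernel tests. In the i.i.d.\ case, therefore, a continuous alphabet complicates the test but does not lower the exponent.

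Much less is known when the observations are both continuous and dependent. Goodness-of-fit tests have been developed for such data \cite{RA,Martin}, but we know of no result that identifies the best universal exponent, or that decides whether it equals the exponent available when the alternative is known.

The difficulty is that a test can learn the alternative only up to an exceptional set of small measure. An i.i.d.\ sequence spends a fixed fraction of its time in such a set with a probability whose exponent grows without bound as the set shrinks. A Markov chain may stay there at a bounded cost per step, and while it stays, it may look exactly like the null.

This paper shows that this mechanism accounts for the whole price of universality. We call the cost per step the escape rate $\kappa$. Write the Neyman-Pearson (NP) tradeoff between the type I exponent $\eta$ and the type II exponent as $E(\eta)=\sup_{\theta>0}\{E_0(\theta)-\theta\eta\}$. Then a single detector attains
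\[
U(\eta)=\sup_{\theta>0}\big\{\min(E_0(\theta),\kappa)-\theta\eta\big\}
\]
against every ergodic Markov alternative with a density. Two converses, valid for arbitrary tests, show that $U$ cannot be improved. For an i.i.d.\ null they give a necessary and sufficient condition on the alternative for Hoeffding's conclusion to hold over all its relabelings. The conclusion fails for every null with a bounded density, even among uniformly ergodic alternatives. Continuity of the kernels in the L\'evy metric restores it.

Section II fixes the model and the NP benchmark. Section III defines the escape rate, derives a drift inequality from it and computes it in examples. Section IV presents the detector and the main theorem, and Section V concludes. The longer proofs are in the appendices.

\section{Preliminaries}

\subsection{Markov chains and the KL divergence rate}

The observations $X_0,\dots,X_n$ take values in $\X=[0,1]$, and $\lambda$ is Lebesgue measure. Real observations are brought to this form by the distribution function of a continuous reference law. Any standard Borel space with a nonatomic reference measure can also be treated, by a measure isomorphism, except in the statements that involve continuity. Logarithms are natural.

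The null $P$ is a Markov chain with initial density $p_0>0$ and transition density $p(x,y)>0$. It need not be stationary or recurrent. The {\em i.i.d.\ null} is the case $p_0\equiv p\equiv1$.

The class $\mathcal{Q}$ of alternatives consists of all stationary ergodic Markov chains $Q$ with a transition density $q(x,y)$. We write $\pi$ for the stationary law and its density, and put $S=\{\pi>0\}$. Ergodicity means that the pair law $\pi\otimes Q$ charges $B\times B^c$ whenever $0<\pi(B)<1$. The symbols $P_x$ and $Q_x$ denote probability or expectation given $X_0=x$, and $QF(x)=\int q(x,y)F(y)\,dy$.

For a law $\nu$ on $\X^2$ whose two marginals both equal $\nu_1$, the KL divergence rates are
\[
D(\nu\|P):=D(\nu\|\nu_1\otimes P),\qquad D(\nu\|Q):=D(\nu\|\nu_1\otimes Q).
\]
Both are convex in $\nu$. Let $\mathcal{N}$ be the convex set of all such $\nu$ that are equivalent to $\pi\otimes Q$. Every $\nu\in\mathcal{N}$ is the pair law of a stationary ergodic chain.

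\subsection{L\'evy continuity and generic alternatives}

A kernel is {\em L\'evy continuous a.e.} if the map from $x$ to the law of the next state is continuous in the L\'evy metric, that is, weakly continuous, at $\lambda$-almost every $x$.

A subset of a Polish space is {\em residual} if its complement is a countable union of nowhere dense sets. Residual sets are dense, and a property that holds on one is called generic. We use two Polish spaces.

The first is the group $\mathcal{T}$ of {\em relabelings}, the invertible $\lambda$-preserving maps $\tau$ of $\X$ modulo null sets, with the topology of convergence in measure \cite{Kechris}. The law of $(\tau X_i)$ under $Q$ is written $\tau Q$, and it belongs to $\mathcal{Q}$. Relabeling leaves the i.i.d.\ null unchanged, so for that null it does not affect the problem of testing against a known alternative.

The second is the set $\mathcal{W}$ of all transition densities $w$, with the metric of $L^1(\X^2)$. Given $c\in(0,1)$, the {\em Doeblin chain} $Q_w\in\mathcal{Q}$ has transition density $1-c+cw(x,y)$. It is uniformly ergodic, and its stationary density is at least $1-c$.

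\subsection{Universal hypothesis testing}

We test $\mathcal{H}_0$, that the law of the data is $P$, against $\mathcal{H}_1$, that it is an unknown $Q\in\mathcal{Q}$. A test is a sequence $\phi$ of Borel functions $\phi_n:\X^{n+1}\to[0,1]$, the probabilities of deciding $\mathcal{H}_1$. With error probabilities $\alpha_n=\int\phi_n\,dP$ and $\beta_n=\int(1-\phi_n)\,dQ$, the exponents are
\[
J(\phi)=\liminf_{n\to\infty}-\frac1n\log\alpha_n,\qquad I^Q(\phi)=\liminf_{n\to\infty}-\frac1n\log\beta_n .
\]
The generalized NP criterion asks for the largest $I^Q(\phi)$ subject to $J(\phi)\ge\eta$, where $\eta>0$. Define
\begin{equation}
E_0(\theta;Q)=\inf_{\nu\in\mathcal{N}}\{D(\nu\|Q)+\theta D(\nu\|P)\},\qquad
E(\eta;Q)=\sup_{\theta>0}\{E_0(\theta;Q)-\theta\eta\}. \label{eq:E}
\end{equation}
This is the Legendre form of Hoeffding's tradeoff. The next result, proved in Appendices \ref{app:ach} and \ref{app:conv}, confirms that it is the right benchmark.

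\begin{thm}\label{thm:NP}
If $J(\phi)>\eta$, then $I^Q(\phi)\le E(\eta;Q)$ for every $Q\in\mathcal{Q}$. If $p$ is bounded, then tests designed for a given $Q$ come arbitrarily close to $E(\eta;Q)$ with $J\ge\eta$.
\end{thm}

\section{The Escape Rate}

\subsection{Definition and drift property}

\begin{Def}
The escape rate of $Q\in\mathcal{Q}$ is
\begin{equation}
\kappa(Q)=\lim_{\delta\downarrow0}\ \inf_{A:\,\pi(A)\le\delta}\ \liminf_{n\to\infty}-\frac1n\log Q(X_1,\dots,X_n\in A)\ \in[0,\infty]. \label{eq:kappa}
\end{equation}
\end{Def}

The escape rate does not involve the null and is invariant under relabeling. It is in the spirit of the uniform integrability and essential spectral radius studied by Wu \cite{Wu1,Wu2}. The definition concerns only one uninterrupted stay in a set, with a stationary start. To bound error probabilities we must control repeated visits that begin at arbitrary states. The following theorem provides this control.

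\begin{thm}\label{thm:drift}
Let $0<R<\kappa(Q)$ and $\gamma>0$. There is $\delta>0$ such that for every set $A_0$ with $\pi(A_0)\le\delta$, some $W\in L^1(\pi)$ satisfies
\[
W\ge\one_{A_0},\qquad QW\le e^{-R}W+\gamma .
\]
\end{thm}

As in the classical construction of drift functions \cite[Ch.~15]{MT}, $W$ is an exponentially weighted sum over excursions. What matters here is that $\delta$ does not depend on the shape of $A_0$. The proof, in Appendix \ref{app:drift}, enlarges $A_0$ repeatedly by the states that lead into it too easily, and shows that the resulting set is still small.

\subsection{Discussions}\label{sec:ex}

{\em Infinite escape rate.} Suppose that the pair law has a density in $L^2(\pi\otimes\pi)$. The Hilbert-Schmidt norm of $\one_AQ\one_A$ on $L^2(\pi)$ then tends to $0$ with $\pi(A)$, so $\kappa=\infty$. This covers all i.i.d.\ sequences and all stationary Gaussian autoregressions of order one.

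{\em Doeblin chains.} Since $Q_w$ enters $A$ from any state with probability at most $c+\lambda(A)$, we have $\kappa(Q_w)\ge\log(1/c)$.

{\em Zero escape rate.} Let $I_j=(2^{-j},2^{1-j}]$ for $j\ge1$. From $I_j$, let the next state be uniform on $I_j$ with probability $1-1/j$, and uniform on $\X$ otherwise. The stationary density is proportional to $j$ on $I_j$. Taking $A=I_j$ gives $\kappa=0$.

{\em Cauchy autoregression.} Let $X_{i+1}=aX_i+(1-a)Z_{i+1}$ on the real line, with $0<a<1$ and i.i.d.\ standard Cauchy $Z_i$. The stationary law is standard Cauchy, and
\begin{equation}
\kappa=\log(1/a). \label{eq:cauchy}
\end{equation}
To see this, note that the chain stays in $\{|x|>L\}$ for $n$ steps if $|X_0|>a^{-n}(L+n^2)$ and $\sum_{i\le n}|Z_i|\le n^2$. This event has probability $a^{n}e^{-o(n)}$, so $\kappa\le\log(1/a)$. Conversely, let $V=1+|x|^u$ with $0<u<1$, and let $\epsilon>0$. Then $QV\le(a^u+\epsilon)V$ outside a bounded interval. For $x$ in that interval the transition density relative to $\pi$ is bounded, so $Q(\one_AV)\le a^u$ once $\pi(A)$ is small. Hence $Q(\one_AV)\le(a^u+\epsilon)V$ everywhere, and $\kappa\ge-\log(a^u+\epsilon)$. Let $\epsilon\to0$ and $u\to1$.

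\section{Universal Hypothesis Testing for Markov Chains}

\subsection{Review of the quantization approach}

For a finite state space, the optimal test thresholds the KL divergence rate between the empirical pair law and $P$. For a continuous state space it is natural to apply this rule on finer and finer partitions, as \cite{Tusnady} does for i.i.d.\ data. The usual analysis of the type II error then calls for large deviation bounds under $Q$ for the frequencies of measurable sets. Such bounds are delicate: Bryc and Dembo \cite{BD} showed that the large deviation principle can fail even for Doeblin recurrent chains. We therefore estimate the type II error directly. We also work with blocks rather than pairs, so that an uninformative stretch of data cannot cancel the evidence collected elsewhere.

\subsection{The detector and its optimality}

Consider triples $(m,f,B)$ in which $m\ge1$, $f$ is a positive rational-valued function on $\X^{m+1}$ that is constant on the dyadic cubes of some level, and $B$ is a nonempty finite union of dyadic intervals. For each triple put
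\begin{equation}
\Gamma(x_0,\dots,x_m)=\frac13\left(1+\frac{f(x_0,\dots,x_m)}{P_{x_0}f}+\frac{\one_B(x_m)}{P_{x_0}(X_m\in B)}\right). \label{eq:Gamma}
\end{equation}
Then $P_x\Gamma=1$ for every $x$. The three terms stand for the null itself, a quantized model of the block, and a visit to a set that is rare under the null. Enumerate these functions as $\Gamma_1,\Gamma_2,\dots$, with block lengths $m_1,m_2,\dots$. The detector $\Lambda$ decides $\mathcal{H}_1$ if and only if
\begin{equation}
\max_{j\le n}\left\{\sum_{i=1}^{\lfloor n/m_j\rfloor}\log\Gamma_j\big(X_{(i-1)m_j},\dots,X_{im_j}\big)-\log\big(j(j+1)\big)\right\}>n\eta . \label{eq:detector}
\end{equation}
Weighting countably many likelihood ratios in this way is a standard device, used with partitions in \cite{RA}. Markov's inequality and a union bound give $\alpha_n\le e^{-n\eta}$ for every $n$, so $J(\Lambda)\ge\eta$.

For $K\in[0,\infty]$ define
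\begin{equation}
U_K(\eta;Q)=\sup_{\theta>0}\big\{\min(E_0(\theta;Q),K)-\theta\eta\big\},\qquad U(\eta;Q)=U_{\kappa(Q)}(\eta;Q). \label{eq:U}
\end{equation}
Thus $U_\infty=E$, and $U$ is obtained by lowering every supporting line of $E$ until its intercept is at most $\kappa$.

\begin{thm}\label{thm:main}
Let $\eta>0$.
\begin{enumerate}
\item For every $Q\in\mathcal{Q}$, $I^Q(\Lambda)\ge U(\eta;Q)$. In particular, $I^Q(\Lambda)\ge E(\eta;Q)$ if $\kappa(Q)=\infty$.
\item Suppose that $p$ is bounded, that $\pi>0$ a.e., and that the kernels of $P$ and $Q$ are L\'evy continuous a.e. Then $I^Q(\Lambda)\ge E(\eta;Q)$, whatever the value of $\kappa(Q)$.
\item Let the null be i.i.d., and let $\phi$ be any test with $J(\phi)>\eta$. For every $Q\in\mathcal{Q}$ and a residual set of $\tau\in\mathcal{T}$,
\[
I^{\tau Q}(\phi)\le U(\eta;Q)\le I^{\tau Q}(\Lambda).
\]
\item Let the null be arbitrary, let $c\in(0,1)$, and let $\phi$ be any test with $J(\phi)>\eta$. For a residual set of $w\in\mathcal{W}$,
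\[
I^{Q_w}(\phi)\le U_{\log(1/c)}(\eta;Q_w)\le U(\eta;Q_w)\le I^{Q_w}(\Lambda).
\]
\end{enumerate}
\end{thm}

The residual sets depend on $\phi$. This is necessary, because a test can be designed for any one alternative. The proof is in Appendices \ref{app:ach} and \ref{app:conv}, and its main steps are as follows.
\begin{enumerate}
\item The function $E_0(\theta)$ bounds the growth of the kernel $p^{\theta/(1+\theta)}q^{1/(1+\theta)}$ (Lemmas \ref{lem:h} and \ref{lem:V}).
\item Some $\Gamma_j$ is nearly as good as the likelihood ratio on every block that starts outside a small exceptional set (Lemma \ref{lem:approx}).
\item Theorem \ref{thm:drift} charges the time spent in the exceptional set at rate $\kappa$. For continuous kernels that set fits inside a small union of intervals, and the last term of (\ref{eq:Gamma}) detects visits to it.
\item For the converses, $U$ is written as time sharing between a point of the NP curve and the point $(0,\kappa)$ (Lemma \ref{lem:sep}). A small change of the alternative makes a long stay in a small set look like the null, and Baire's theorem repeats this at infinitely many sample sizes.
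\end{enumerate}
Rare long excursions are also the mechanism behind the examples in \cite{BD}. Fine random perturbations are a classical way to defeat goodness-of-fit tests; see \cite{Barron}.

For the i.i.d.\ null the theorem gives an exact solution. Let
\[
D_0(Q)=D(\lambda^2\|Q)=-\iint\log q(x,y)\,dx\,dy
\]
be the KL divergence rate from the null to $Q$.

\begin{cor}\label{cor}
Let the null be i.i.d.\ and $Q\in\mathcal{Q}$. At every continuity point $\eta>0$ of $U(\cdot\,;Q)$,
\begin{equation}
\max_{\phi:\,J(\phi)\ge\eta}\ \inf_{\tau\in\mathcal{T}}I^{\tau Q}(\phi)=U(\eta;Q), \label{eq:minimax}
\end{equation}
and $\Lambda$ attains the maximum for all $Q$ simultaneously. As $\eta\downarrow0$,
\[
E(\eta;Q)\to D_0(Q),\qquad U(\eta;Q)\to\min\big(D_0(Q),\kappa(Q)\big).
\]
The curves $U$ and $E$ coincide if and only if $\kappa(Q)\ge D_0(Q)$.
\end{cor}

By convexity, every $\eta>0$ is a continuity point if $\kappa<\infty$, and there is at most one exception otherwise.

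\begin{proof}
Apply part 3) with $\eta'<\eta$ and let $\eta'\uparrow\eta$. Together with part 1), this gives (\ref{eq:minimax}). The other claims follow from (\ref{eq:U}) once we show that $L:=\sup_\theta E_0(\theta)$ equals $D_0$.

If $D_0<\infty$, then $\lambda^2\in\mathcal{N}$, so $L\le D_0$. If $L<\infty$, choose $\nu^\theta\in\mathcal{N}$ within $1/\theta$ of the infimum in (\ref{eq:E}), and let $\theta\to\infty$. Then $D(\nu^\theta\|P)\to0$. By Pinsker's inequality and the equality of the two marginals, $\nu^\theta\to\lambda^2$ and $\nu^\theta_1\otimes Q\to\lambda\otimes Q$ in total variation. Lower semicontinuity of the KLD gives $D_0\le L$.
\end{proof}

\subsection{Discussions}

{\em The size of the loss.} Take i.i.d.\ standard Cauchy noise as the null and the Cauchy autoregression as the alternative. For a standard Cauchy $Z$ and $b>0$, Poisson's formula gives $\mathbb{E}\log(b^2+(Z-l)^2)=\log((b+1)^2+l^2)$. With $X$ and $Y$ independent standard Cauchy variables,
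\[
D_0=\mathbb{E}\log\frac{(1-a)^2+(Y-aX)^2}{(1-a)(1+Y^2)}=\mathbb{E}\log\frac{(2-a)^2+a^2X^2}{4(1-a)}=\log\frac1{1-a}.
\]
By (\ref{eq:cauchy}), the optimal universal exponent over relabelings tends to
\[
\min\Big(\log\frac1{1-a},\ \log\frac1a\Big)\qquad\text{as }\eta\downarrow0 .
\]
Universality is therefore free exactly when $a\le1/2$. As $a\to1$ the NP exponent diverges, while the universal exponent tends to $0$. For the chain with $\kappa=0$ in Section \ref{sec:ex}, we have $D_0>0$, yet every test with $J>0$ has type II exponent $0$ at a generic relabeling. In their original labelings both chains satisfy the assumptions of part 2), and $\Lambda$ attains $E$.

{\em Markov nulls.} A loss occurs for every null with $p\le C$. Take $c=0.9$ and an interval $I$ with $0<C\lambda(I)\le1/8$. Suppose that $D(\nu\|P)\le0.01$. Pinsker's inequality gives $\nu_1(I)\le0.2$. Also $D(\nu_1\|\lambda)\le0.01+\log C$, so these $\nu_1$ are uniformly integrable. Hence $(\nu_1\otimes Q_w)(\X\times I)\ge0.8$ for all $w$ in a neighborhood of $w_0(x,y)=\one_I(y)/\lambda(I)$, and Pinsker's inequality gives $D(\nu\|Q_w)\ge0.7$. By Lemma \ref{lem:sep}, $E(\eta;Q_w)\ge0.7$ on this neighborhood for $\eta<0.01$. Part 4) limits every test with $J>\eta$ to $\log(1/c)<0.11$ at a generic such $w$.

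Theorem \ref{thm:main} differs from the results of \cite{ZG} and \cite{YC} in three respects.
\begin{itemize}
\item Both hypotheses may have memory, and no rate of mixing is required.
\item The competing tests are arbitrary. They need not be smoothed, have open rejection regions, or depend only on an empirical measure.
\item Continuity plays a different role. For i.i.d.\ data it is a tool of proof. For Markov data, parts 2) and 3) show that it changes the optimal exponent.
\end{itemize}

\section{Conclusion}

For finite alphabets, and for i.i.d.\ continuous observations, ignorance of the alternative does not reduce the error exponent. We have shown that this principle fails for Markov chains with continuous observations, and that the loss is determined by the rate at which the alternative escapes from small sets. One detector attains the resulting curve for all ergodic alternatives with densities. It attains the full NP curve when the escape rate is infinite, and also under L\'evy continuity.

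The continuity result assumes a bounded null density and a positive stationary density. We have not determined the optimal exponent over continuous kernels without these assumptions. Singular kernels and chains of higher order also remain to be treated.

\appendices

\section{Proof of Theorem \ref{thm:drift}}\label{app:drift}

Fix $R_1$ with $R<R_1<\kappa$. We first claim that there are $\delta_0>0$ and $H<\infty$ such that
\begin{equation}
Q(X_1,\dots,X_n\in A)\le He^{-nR_1}\quad\text{whenever }n\ge1\text{ and }\pi(A)\le\delta_0. \label{eq:unif}
\end{equation}
Otherwise, for any $\delta>0$, we could choose sets $B_j$ with $\pi(B_j)\le2^{-j}\delta$ and times $n_j$ such that $Q(X_1,\dots,X_{n_j}\in B_j)>je^{-n_jR_1}$. Necessarily $n_j\to\infty$. The union of the $B_j$ has measure at most $\delta$, and its lower limit in (\ref{eq:kappa}) is at most $R_1$. This contradicts $R_1<\kappa$.

For $A\supseteq A_0$ define
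\[
W_A(x)=\one_{A_0}(x)+\sum_{\ell\ge1}e^{\ell R}\,Q_x(X_1,\dots,X_\ell\in A,\ X_\ell\in A_0).
\]
This function increases with $A$ and satisfies
\begin{equation}
W_A=\one_{A_0}+e^RQ(\one_AW_A). \label{eq:rec}
\end{equation}
If $\pi(A_0)\le\delta$ and $\pi(A)\le\delta_0$, then stationarity and (\ref{eq:unif}) give
\[
\int W_A\,d\pi\le\omega(\delta):=\delta+\sum_{\ell\ge1}e^{\ell R}\min(\delta,He^{-\ell R_1}).
\]
By dominated convergence, $\omega(\delta)\to0$ as $\delta\to0$. Choose $\delta$ so that $\delta+\omega(\delta)/\gamma\le\delta_0$.

Starting from $A_0$, put $A_{j+1}=A_0\cup\{W_{A_j}>\gamma\}$. By induction these sets increase, and Markov's inequality keeps $\pi(A_j)\le\delta_0$. Let $A=\bigcup_jA_j$ and $W=W_A$. Then $\pi(A)\le\delta_0$, so $W\in L^1(\pi)$. Since $W_{A_j}\uparrow W$, we have $W\le\gamma$ outside $A$. By (\ref{eq:rec}),
\[
QW=Q(\one_AW)+Q(\one_{A^c}W)\le e^{-R}W+\gamma .
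\]
This proves the theorem.

\section{Achievability}\label{app:ach}

Fix $Q\in\mathcal{Q}$ and $\theta>0$, and put
\[
s=\frac1{1+\theta},\qquad k(x,y)=p(x,y)^{1-s}q(x,y)^s,\qquad kF(x)=\int_Sk(x,y)F(y)\,dy .
\]
Inequalities between functions are meant to hold a.e.\ on $S$. H\"older's inequality gives
\begin{equation}
k(F^s)\le(QF)^s,\qquad k\one_A\le(P\one_A)^{1-s}. \label{eq:holder}
\end{equation}

We use Jentzsch's theorem \cite[Thm.~V.6.6]{Schaefer}. Suppose that a nonnegative kernel defines a compact operator on $L^2(S)$, and has positive integral over $B\times(S\setminus B)$ whenever both factors have positive measure. Then its spectral radius is positive and is an eigenvalue with an a.e.\ positive eigenfunction.

\begin{lem}\label{lem:h}
We have $E_0(\theta)<\infty$. With $r=e^{-sE_0(\theta)}$, there is a function $h$ such that $0<h<\infty$ and $kh\le rh$.
\end{lem}

\begin{proof}
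For $j\ge1$ the kernel $k_j=\min(k,j)$ is Hilbert-Schmidt. Since $Q$ is ergodic and $p>0$, Jentzsch's theorem applies to $k_j$ and to its transpose. Let $r_j$ be the spectral radius, and let $h_j$ and $h_j^*$ be the right and left eigenfunctions. The law $\nu$ with density proportional to $h_j^*(x)k_j(x,y)h_j(y)$ belongs to $\mathcal{N}$. Its transition density is $g=k_j(x,y)h_j(y)/(r_jh_j(x))$. With $\Delta=\log h_j(y)-\log h_j(x)$,
\[
\log\frac gq+\theta\log\frac gp=(1+\theta)\log\frac gk\le(1+\theta)(\Delta-\log r_j).
\]
The two terms on the left are KLD integrands, so their negative parts are $\nu$-integrable. Hence so is $\Delta^-$. If $\log h_j$ is truncated at $\pm M$, the corresponding difference has mean zero, and its positive and negative parts increase to $\Delta^+$ and $\Delta^-$ as $M\to\infty$. Thus $\int\Delta\,d\nu=0$. It follows that $E_0(\theta)\le-(1+\theta)\log r_j<\infty$, that is, $r_j\le r$.

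Let $N_0=\sum_{i\ge1}(2r)^{-i}k_1^{(i)}$, where $k_1^{(i)}$ is the $i$-fold iterated kernel, and let $N=\min(N_0,1)$. Since $k_1h_j\le rh_j$, we have $Nh_j\le h_j$. For a.e.\ $x$, the set $\{y:N_0(x,y)>0\}$ has positive measure and $k_1$ sends no mass out of it. By ergodicity, $N>0$ a.e.\ on $S^2$. Therefore the functions
\[
u(x)=\inf_B\int_BN(x,y)\,dy,\qquad v(y)=\inf_B\int_BN(x,y)\,dx
\]
are positive a.e., where the infima are over $B\subseteq S$ with $\lambda(B)\ge\lambda(S)/2$.

Scale $h_j$ to have median $1$ on $S$. Then $h_j\ge N\one_{\{h_j\ge1\}}\ge u$, and
\[
\int_S vh_j\le\int_{\{h_j\le1\}}Nh_j\le1 .
\]
By Fatou's lemma, $h=\liminf_jh_j$ is positive and finite a.e., and $k_ih\le\liminf_jk_jh_j\le rh$ for each $i$. Let $i\to\infty$.
\end{proof}

\begin{lem}\label{lem:V}
Let $0<R<E_0(\theta)$ and $\rho=e^{-R}$. Suppose that (a) $R<\kappa$, or (b) $p$ is bounded. Then there are $V\ge1$ in $L^1(\pi)$ and $C_1\ge1$ such that
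\[
(k^mV^s)^{1+\theta}\le C_1\rho^mV\qquad\text{for all }m\ge1 .
\]
In case (a) we can also have $QV\le\rho V+2$. In case (b) we can take $V=1$.
\end{lem}

\begin{proof}
Let $G=\{x\in S:1/L\le h(x)\le L\}$, with $L$ large. We first find $V\ge1$ such that
\begin{equation}
kV^s\le\rho^sV^s+2\cdot\one_G. \label{eq:kV}
\end{equation}

In case (a), choose $R<R'<\kappa$ and $\gamma=(\rho-e^{-R'})/2$. For large $L$, Theorem \ref{thm:drift} applies with rate $R'$ to $A_0=S\setminus G$. The function $V=1+W/\gamma$ satisfies $QV\le e^{-R'}V+2$, and $V\ge1/\gamma$ outside $G$. Hence $QV\le\rho V+2\cdot\one_G$, and (\ref{eq:kV}) follows from (\ref{eq:holder}).

In case (b), put $V^s=1+2\rho^{-s}\one_{S\setminus G}$. By (\ref{eq:holder}), $kV^s\le2$ for large $L$, which again gives (\ref{eq:kV}).

Note that $r<\rho^s$. Put $M=2L/(\rho^s-r)$ and
\[
F=V^s+M\min(h,LV^s).
\]
On $G$ the minimum equals $h\ge1/L$, so
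\[
kF\le\rho^sV^s+2+Mrh\le\rho^sF .
\]
Outside $G$,
\[
kF\le\rho^sV^s+M\min(rh,L\rho^sV^s)\le\rho^sF .
\]
Since $V^s\le F\le(1+ML)V^s$, iteration gives $k^mV^s\le(1+ML)\rho^{sm}V^s$. In case (b), $V$ is bounded and can be replaced by $1$ at the cost of a larger constant.
\end{proof}

\begin{lem}\label{lem:approx}
In the setting of Lemma \ref{lem:V}, let $m\ge1$ and $\delta>0$. There is a function $f$ as in (\ref{eq:Gamma}) such that
\[
\psi(x):=Q_x\Big[\Big(1+\frac f{P_xf}\Big)^{-\theta}V(X_m)\Big]\le2C_1\rho^mV(x)
\]
outside a set of $\pi$-measure at most $\delta$.
\end{lem}

\begin{proof}
Extend $V$ by $1$ outside $S$, and let
\[
Y=\Big(V(X_m)\prod_{i=1}^m\frac{q(X_{i-1},X_i)}{p(X_{i-1},X_i)}\Big)^s,\qquad Z(x)=P_xY=k^mV^s(x)>0 .
\]
A change of measure and Lemma \ref{lem:V} give
\begin{equation}
Q_x\big[(Y/Z(x))^{-\theta}V(X_m)\big]=Z(x)^\theta P_xY=Z(x)^{1+\theta}\le C_1\rho^mV(x). \label{eq:ideal}
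\end{equation}
The variable $Y$ is integrable under $\pi(dx)P_x$, and the admissible functions $f$ are dense among the nonnegative integrable functions. So there is a sequence $f_i$ converging to $Y$ in $L^1(P_x)$ for $\pi$-a.e.\ $x$. For such $x$ we have $f_i/P_xf_i\to Y/Z(x)$ in $Q_x$-probability, because $Q_x\ll P_x$ on $m$ steps. The integrand defining $\psi$ is at most $V(X_m)$. By dominated convergence, $\psi(x)$ tends along this sequence to a limit no larger than (\ref{eq:ideal}). A large enough $i$ gives the claim.
\end{proof}

\begin{proof}[Proof of the second claim of Theorem \ref{thm:NP}]
Let $0<R<E_0(\theta)$, and take $V=1$ and $m=n$ in the definitions of $Y$ and $Z$. Decide $\mathcal{H}_1$ if $X_0\in S$ and $Y>e^{n\eta}Z(X_0)$. Markov's inequality gives $\alpha_n\le e^{-n\eta}$, and (\ref{eq:ideal}) gives $\beta_n\le C_1e^{-n(R-\theta\eta)}$. Optimize over $R$ and $\theta$.
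\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 1) and 2)]
For $\Gamma=\Gamma_j$ of block length $m$, define
\[
\mathcal{L}F(x)=Q_x\big[(3\Gamma)^{-\theta}F(X_m)\big].
\]
Since $3\Gamma\ge1$, we have $\mathcal{L}F\le Q^mF$ for $F\ge0$. Suppose that for every $m$ we can find $\Gamma$ and $F\ge1$ in $L^1(\pi)$ such that
\begin{equation}
\mathcal{L}F\le C_2\rho^mF, \label{eq:goal}
\end{equation}
with $C_2$ independent of $m$. If $n\ge j$ and (\ref{eq:detector}) decides $\mathcal{H}_0$, then the product of $\Gamma$ over the blocks is at most $j(j+1)e^{n\eta}$. Apply Markov's inequality to the power $-\theta$ of this product. By the Markov property and (\ref{eq:goal}),
\[
\beta_n\le\big(j(j+1)e^{n\eta}\big)^\theta\big(3^\theta C_2\rho^m\big)^{\lfloor n/m\rfloor}\int F\,d\pi .
\]
Letting $n\to\infty$ and then $m\to\infty$ gives $I^Q(\Lambda)\ge R-\theta\eta$. It therefore suffices to prove (\ref{eq:goal}) for $0<R<\min(E_0(\theta),\kappa)$ in part 1), and for $0<R<E_0(\theta)$ in part 2). If the relevant range is empty, the bound required for this $\theta$ is trivial.

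1) Take $V$ from case (a) of Lemma \ref{lem:V}. Given $m$, let $\gamma=\rho^{2m}/(2m^2)$, and take $\delta$ from Theorem \ref{thm:drift}. Then take $f$ from Lemma \ref{lem:approx}, with exceptional set $A_0$, and let $B=\X$. On $A_0$ we use $Q^mV\le\rho^mV+2m$. This gives
\[
\mathcal{L}V\le2C_1\rho^mV+2m\one_{A_0}.
\]
The function $W$ that Theorem \ref{thm:drift} assigns to $A_0$ satisfies $\mathcal{L}W\le\rho^mW+m\gamma$. Hence $F=V+2m\rho^{-m}W$ satisfies
\[
\mathcal{L}F\le2C_1\rho^mV+4mW+\rho^m\le(2C_1+1)\rho^mF .
\]

2) Take $V=1$ from case (b), and let $p\le C$. Given $m$, choose $\epsilon>0$ with $(2C\epsilon)^\theta\le\rho^{2m}$. Since $\pi>0$ a.e., Lemma \ref{lem:approx} gives $f$ with $\lambda\{\psi>2C_1\rho^m\}\le\epsilon$.

We claim that $\psi$ is continuous $\lambda$-a.e. If $F$ is bounded and a.e.\ continuous, then its discontinuities form a null set for every transition law. By the portmanteau theorem, $QF$ and $PF$ are continuous at every continuity point of the respective kernel. By induction, $Q_x(X_1\in I_1,\dots,X_m\in I_m)$ is a.e.\ continuous in $x$ for any intervals $I_i$, and so is $P_xf$. Between dyadic endpoints, $\psi$ is a continuous function of finitely many such quantities, which proves the claim.

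It follows that the closure of $\{\psi>3C_1\rho^m\}$ lies, up to a null set, in $\{\psi>2C_1\rho^m\}$. This closure is compact and has measure at most $\epsilon$. It is therefore covered by a nonempty finite union $B$ of dyadic intervals with $\lambda(B)\le2\epsilon$. For the triple $(m,f,B)$,
\[
\mathcal{L}1\le3C_1\rho^m+\one_B,\qquad \mathcal{L}\one_B(x)\le P_x(X_m\in B)^\theta\le\rho^{2m}.
\]
Thus $F=1+\rho^{-m}\one_B$ satisfies $\mathcal{L}F\le(3C_1+1)\rho^mF$.
\end{proof}

\section{Converses}\label{app:conv}

\begin{lem}\label{lem:sep}
Let $K\in[0,\infty]$, $\eta'>\eta$ and $U_K(\eta;Q)<\beta<\infty$. There are $\nu\in\mathcal{N}$ and finite numbers $a>D(\nu\|P)$ and $b>D(\nu\|Q)$ with the following property. If $K=\infty$, then $a<\eta'$ and $b<\beta$. If $K<\infty$, then for some $t\in(0,1)$,
\[
ta<\eta',\qquad tb+(1-t)K<\beta .
\]
\end{lem}

\begin{proof}
The pairs $(a,b)$ with $a>D(\nu\|P)$ and $b>D(\nu\|Q)$ for some $\nu\in\mathcal{N}$ form a convex set. It is nonempty by Lemma \ref{lem:h}. Let $\mathcal{K}$ be this set if $K=\infty$, and its convex hull with the point $(0,K)$ otherwise. It suffices to show that $\mathcal{K}$ meets the open quadrant $\{a<\eta',\,b<\beta\}$, since the strict inequalities then allow $0<t<1$.

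If it does not, there are $u,v\ge0$, not both zero, with $ua+vb\ge u\eta'+v\beta$ on $\mathcal{K}$. There are three cases.
\begin{itemize}
\item If $u,v>0$, then $\min(E_0(\theta),K)\ge\theta\eta'+\beta$ for $\theta=u/v$.
\item If $u=0$, then $\min(E_0(\theta),K)\ge\beta$ for all $\theta$.
\item If $v=0$, then $K=\infty$ and $E_0(\theta)\ge\theta\eta'$ for all $\theta$.
\end{itemize}
In each case $U_K(\eta;Q)\ge\beta$, a contradiction.
\end{proof}

Given such $\nu$, $a$ and $b$, let $g$ be the transition density of $\nu$. Let $T_x^n$ be the law of $n$ steps of the $g$-chain from $x$, restricted to the paths on which $\prod g/p\le e^{na}$ and $\prod g/q\le e^{nb}$. As measures on $\X^n$,
\begin{equation}
T_x^n\le e^{na}P_x,\qquad T_x^n\le e^{nb}Q_x. \label{eq:T}
\end{equation}
By the ergodic theorem, the mass of $T_x^n$ tends to $1$ for $\pi$-a.e.\ $x$.

From now on, fix a test $\phi$ and a number $\eta'$ with $\eta<\eta'<J(\phi)$.

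\begin{proof}[Proof of the first claim of Theorem \ref{thm:NP}]
Let $\beta>E(\eta;Q)$ be finite, and apply Lemma \ref{lem:sep} with $K=\infty$. Put $\mu=\min(p_0,\pi)$. The mass of $\mu(dx)T_x^n$ tends to a positive limit. By (\ref{eq:T}), it is at most $e^{na}\alpha_n+e^{nb}\beta_n$. The first term tends to $0$, so $I^Q(\phi)\le b<\beta$.
\end{proof}

The inequalities involving $\Lambda$ in parts 3) and 4) follow from part 1), from the invariance of $U$ under relabeling for the i.i.d.\ null, and from $\kappa(Q_w)\ge\log(1/c)$. It remains to bound the exponent of $\phi$.

In both parts the alternative depends on a parameter $z$, which is $\tau$ or $w$. For each $n$, the type II error $\beta_n(z)$ is continuous in $z$. For $\tau$, this follows by approximating the joint density in $L^1$ by continuous functions. For $w$, it follows by dominated convergence from the formula $\pi=(1-c)\sum_{i\ge0}c^i\lambda w^i$. Hence the sets
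\[
\mathcal{O}_{\beta,N}=\{z:\beta_n(z)>e^{-n\beta}\text{ for some }n\ge N\}
\]
are open, and their boundaries are nowhere dense. Let $u(z)$ denote the claimed bound on the exponent. We will show that
\begin{equation}
u(z)<\beta\quad\Longrightarrow\quad z\text{ lies in the closure of }\mathcal{O}_{\beta,N}\text{ for every }N. \label{eq:closure}
\end{equation}
Outside the countably many boundaries with rational $\beta$, the exponent is then at most $u(z)$, as required.

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3)]
If $\kappa=\infty$, the claim follows from Theorem \ref{thm:NP}. Let $\kappa<\infty$ and $\beta>U(\eta;Q)$. Replacing $Q$ by a relabeling, we need only prove (\ref{eq:closure}) at the identity. Lemma \ref{lem:sep} gives $\nu,a,b,t$ and a number $\kappa'>\kappa$ with
\[
ta<\eta',\qquad tb+(1-t)\kappa'<\beta .
\]
Divide $\X$ into $M\ge2$ equal intervals, which we call cells.

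{\em A long stay in a small set.} By (\ref{eq:kappa}), there are subsets of $S$ of arbitrarily small measure for which the lower limit in (\ref{eq:kappa}) is less than $\kappa'$. Take one, and add to it the states $x\in S$ at which $T_x^n$ has mass below $1/2$ for some $n\ge n_0$. For large $n_0$, the resulting set $A'$ can be made to satisfy $\lambda(A')\le M^{-2}$ and $\pi(A')<1$. Let
\[
\mathcal{E}_\ell=\{X_0,\dots,X_{\ell-1}\in A',\ X_\ell\notin A'\}.
\]
The chain leaves $A'$ almost surely, so
\[
Q(X_0,\dots,X_{\ell-1}\in A')=\sum_{i\ge\ell}Q(\mathcal{E}_i).
\]
Consequently $Q(\mathcal{E}_\ell)\ge e^{-\ell\kappa'}$ for infinitely many $\ell$. For a large such $\ell$, put $n=\lceil\ell/(1-t)\rceil$ and
\[
T=Q(dx_0\cdots dx_\ell\mid\mathcal{E}_\ell)\,T_{x_\ell}^{n-\ell}.
\]
This measure on $\X^{n+1}$ has mass at least $1/2$, and $T\le e^{\ell\kappa'+(n-\ell)b}Q$.

{\em A channel that hides the stay.} Enlarge $A'$ to a set $A$ that meets every cell in measure exactly $M^{-2}$. Let $\Phi$ be the memoryless channel whose output is uniform on $\X$ if the input is in $A$, and uniform on the cell of the input otherwise. It preserves $\lambda$, and its transition density is at most $M$.

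Under $\Phi T$, the first $\ell$ outputs are i.i.d.\ uniform, and the next one has conditional density at most $M$. Applying (\ref{eq:T}) to the remaining coordinates gives
\[
\Phi T\le Me^{(n-\ell)a}\lambda^{n+1}.
\]
Since $ta<\eta'$, we get $\int\phi_n\,d\Phi T\to0$. For large $\ell$ in our sequence, therefore,
\begin{equation}
\int(1-\phi_n)\,d\Phi Q\ge\frac14e^{-\ell\kappa'-(n-\ell)b}>e^{-n\beta}. \label{eq:channel}
\end{equation}
Fix such an $\ell$ with $n\ge N$.

{\em Replacing the channel by a relabeling.} For a set $B$ of positive measure, define a random shuffle as follows. Identify $B$ with an interval by a measure isomorphism and cut it into $L$ equal pieces. Permute the pieces uniformly at random, and rotate each piece independently and uniformly. Leave $B^c$ fixed.

Points in distinct pieces are sent to uniform points of $B$, conditioned to lie in distinct pieces. Under any absolutely continuous law on $\X^{n+1}$, the probability that two coordinates share a piece tends to $0$ as $L\to\infty$. The mean image of that law therefore converges in total variation to the law obtained by resampling every coordinate in $B$ independently and uniformly from $B$.

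Let $\tau$ shuffle $A$ and then shuffle each cell, all independently. The corresponding resampling channels compose to $\Phi$. Each step contracts total variation, so the mean of $\tau Q$ on $\X^{n+1}$ converges to $\Phi Q$. By (\ref{eq:channel}), some realization of $\tau$ lies in $\mathcal{O}_{\beta,N}$. It keeps every point outside $A$ in its own cell, so
\[
\int|\tau(x)-x|\,dx\le\frac2M .
\]
As $M$ is arbitrary, (\ref{eq:closure}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 4)]
Put $K=\log(1/c)$, and let $U_K(\eta;Q_w)<\beta$. Apply Lemma \ref{lem:sep} to $Q_w$, and take any $\epsilon>0$ small enough that
\[
tb+(1-t)K-\log(1-\epsilon)<\beta .
\]
For large $n$, put $m=\lfloor tn\rfloor$ and $\ell=n-m-1$. Let
\[
\mu=\min(p_0,\nu_1,1-c),\qquad T=\mu(dx_0)T_{x_0}^m .
\]
The mass of $T$ tends to a positive limit, and its marginal in $x_m$ is at most $\nu_1$.

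{\em An accepted continuation.} Extend $T$ to $\X^{n+1}$ by drawing $y_0$ with the subprobability density $\min(1,p(x_m,y_0))$, and then drawing $y_1,\dots,y_\ell$ from $P_{y_0}$. The function $\int\min(1,p(x,y))\,dy$ is positive. Together with the two properties of $T$ just noted, this shows that the extension has mass at least $2c_1$ for large $n$, where $c_1>0$ does not depend on $n$.

By (\ref{eq:T}), the extension is at most $e^{ma}P$, so its integral of $\phi_n$ tends to $0$. Its integral of $1-\phi_n$ therefore exceeds $c_1$ for large $n$. Bounding $\min(1,p)$ by $1$, we conclude that
\[
H(y_0,\dots,y_\ell):=\int\big(1-\phi_n(x,y)\big)\,T(dx)>c_1
\]
on a set of positive Lebesgue measure. Choose a Lebesgue point $y$ of $H$ in this set, with distinct coordinates in $(0,1)$. Let $B_0,\dots,B_\ell$ be disjoint intervals of equal length centered at these coordinates, and let $B$ be their union.

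{\em The perturbed chain.} Define
\[
w'(x,\cdot)=\begin{cases}\lambda(\cdot\mid B_{i+1}),& x\in B_i,\ i<\ell,\\[2pt] (1-\epsilon)w(x,\cdot)+\epsilon\lambda(\cdot\mid B_0),&\text{otherwise.}\end{cases}
\]
Then $\|w'-w\|_1\le2\epsilon+2\lambda(B)$. The stationary density of $Q_{w'}$ is at least $\mu$. From states outside $B$, its transition density is at least $1-\epsilon$ times that of $Q_w$.

Let $T'$ be $T$ restricted to the paths that avoid $B$. By (\ref{eq:T}), as measures on $\X^{n+1}$,
\[
Q_{w'}\ge(1-\epsilon)^me^{-mb}\,\epsilon\,c^{\ell+1}\ T'\otimes\bigotimes_{i=0}^{\ell}\lambda(\cdot\mid B_i).
\]
Keep $n$ fixed and shrink the intervals. Then $T'\to T$ in total variation, and the average of $H$ over $\prod_iB_i$ tends to $H(y)>c_1$. For short enough intervals,
\[
\beta_n(w')\ge c_1\epsilon\,c^{\ell+1}(1-\epsilon)^me^{-mb}.
\]
The right side exceeds $e^{-n\beta}$ if $n$ was chosen large enough. Since $\epsilon$ and $\lambda(B)$ can be arbitrarily small, (\ref{eq:closure}) follows.
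\end{proof}

\end{document}
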